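# Lattices of multi-soliton potentials: rigidity of the finite-gap property

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cnoidal wave of the KdV equation is an exact periodic lattice of solitons. Kuznetsov has asked whether a lattice of two-soliton potentials is likewise a two-gap potential. We show that in general it is not, and we find all short-range potentials for which the lattice construction works. The number of gaps stays bounded along a sequence of growing periods only for the potentials $N(N+1)\kappa^2\,\mathrm{sech}^2\kappa x$. Every other reflectionless potential produces infinitely many gaps for all periods outside a bounded discrete set. This set is empty when two of the soliton wave numbers are incommensurate. We also compute the exponentially small widths of the extra gaps, and prove that a lattice of multi-solitons with unequal velocities never solves the KdV equation.

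## 1. Introduction

The theory of dislocations of cnoidal waves [1] was recently reviewed by Kuznetsov [2] in connection with the two-fluid experiments [3]. It treats a periodic wave of the KdV equation

$$u_t+6uu_x+u_{xxx}=0 \tag{1}$$

as a chain of solitons. This picture rests on the identity

$$\sum_{n\in\mathbb Z}2\kappa^2\,\mathrm{sech}^2\kappa(x+nL)=\mathrm{const}-2\wp\Big(x+\frac{i\pi}{2\kappa}\Big), \tag{2}$$

where $\wp$ has periods $L$ and $i\pi/\kappa$. The right side is a one-gap potential for every $L$.

In [2] the absence of further gaps is attributed, qualitatively, to the fact that a soliton does not reflect. It is then asked whether a two-soliton potential in place of the soliton would give a two-gap potential, as it does for $6\kappa^2\mathrm{sech}^2\kappa x$. We answer this question and determine how far (2) extends.

### 1.1 Background

The representation (2) was studied in [1, 4, 5, 6]. Multiplied by $N(N+1)/2$, it shows that the Pöschl–Teller potential

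$$u=N(N+1)\kappa^2\,\mathrm{sech}^2\kappa(x-x_0) \tag{3}$$

generates the Lamé potential, which has exactly $N$ gaps [7]. We know of no earlier converse.

Our main tool is the constraint on the poles of finite-gap potentials. It was found by Airault, McKean and Moser [8] and extended to multiple poles in [9, 10]. Elliptic deformations of multi-solitons, in which the poles are moved so as to satisfy it, are studied in [11]. The closest rigidity theorem is Veselov's classification of linear spaces in which finite-gap potentials are Zariski dense [12]. It concerns variable amplitudes rather than sums of translates. Recent work on the dislocations and on nonlinear stability [13, 14] takes the cnoidal background as given.

### 1.2 Results

Let $u\not\equiv0$ be real, with $\int(1+|x|)|u|\,dx<\infty$. Its lattice is

$$U_L(x)=\sum_{n\in\mathbb Z}u(x+nL).$$

Let $g(L)\le\infty$ be the number of open finite gaps of $-d^2/dx^2-U_L$.

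The reflectionless $u$ are the $N$-soliton potentials [15, 16]:

$$u=2(\ln\tau)'',\qquad \tau(x;c)=\sum_{S\subset\{1,\dots,N\}}\ \prod_{\substack{i<j\\ i,j\in S}}A_{ij}\prod_{j\in S}c_je^{2\kappa_jx},\qquad A_{ij}=\Big(\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\Big)^2. \tag{4}$$

Here $\kappa_1>\dots>\kappa_N>0$ and $c_j>0$. We write $\kappa=\kappa_N$.

**Theorem 1.** *Suppose that $u$ is not of the form (3).*

*(a) If $u$ is not reflectionless, then $\liminf_{L\to\infty}g(L)/L>0$.*

*(b) If $u$ is reflectionless, then $g(L)=\infty$ for all $L$ outside a bounded set $\mathcal E$ with no accumulation point in $(0,\infty)$.*

*(c) The set $\mathcal E$ is empty if some ratio $\kappa_i/\kappa_j$ is irrational. It is also empty if $N=2$ and $\kappa_1=2\kappa_2$.*

Thus $\liminf_{L\to\infty}g(L)<\infty$ if and only if $u$ is the potential (3).

The lattice (2) is also an exact travelling wave of (1). To see whether this extends, give the solitons arbitrary real velocities $v_j$. Let $U(x,t)$ be the lattice of the potential (4) with

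$$c_j(t)=c_je^{-2\kappa_jv_jt}. \tag{5}$$

The $N$-soliton solution of (1) has $v_j=4\kappa_j^2$, but we allow the lattice to change these values.

**Theorem 2.** *Let $N\ge2$ and $L>0$, and let the $v_j$ be not all equal. Then $U+\mathrm{const}$ does not solve (1) on any time interval. Moreover, $U(\cdot,t)$ is finite-gap for at most countably many $t$.*

By Fubini's theorem, for any $\kappa_1,\dots,\kappa_N$ with $N\ge2$ and any $L$, almost every choice of the $c_j$ gives infinitely many gaps.

The last theorem measures the gaps. Put $T(k)=\prod_j(k+i\kappa_j)/(k-i\kappa_j)$, and define $k_n$ by $k_nL+\arg T(k_n)=n\pi$.

**Theorem 3.** *Let $u$ be an $N$-soliton potential. As $L\to\infty$, the gap at the energy $k_n^2+O(e^{-2\kappa L})$ has width*

$$\gamma_n=\frac2L\,e^{-2\kappa L}\big(|C(k_n)|+o(1)\big),$$

*uniformly for $k_n$ in compact subsets of $(0,\infty)$. The function $C$, given by (12) below, is real-analytic. It vanishes identically if and only if $u$ has the form (3).*

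## 2. Theory of multi-soliton lattices

### 2.1 Poles of soliton potentials

Let $X_0[q]=q'$, $X_1[q]=q'''+6qq'$, … be the vector fields of the KdV hierarchy. A function $q$ is called *algebro-geometric* if $X_0[q],\dots,X_M[q]$ are linearly dependent for some $M$. For analytic $q$ this means that their Wronskian $W_M[q]$, a differential polynomial in $q$, vanishes identically. We use two published facts.

**(A)** Smooth real periodic potentials with finitely many open gaps are algebro-geometric, and so are the $N$-soliton potentials [15, 17].

**(B)** At every pole $p$ of a meromorphic algebro-geometric $q$,

$$q=-\frac{s(s+1)}{\xi^2}+a_0+a_1\xi+a_2\xi^2+\cdots,\qquad \xi=x-p,$$

where $s$ is a positive integer and $a_1=a_3=\dots=a_{2s-1}=0$. Indeed, all solutions of $\psi''+q\psi=E\psi$ are meromorphic [18], and this forces the stated form ([9]; [10], proof of Theorem 2.11).

As $\mathrm{Re}\,x\to\pm\infty$, one term of (4) dominates, uniformly in $\mathrm{Im}\,x$. Hence the zeros of $\tau$, which exist by Hadamard's theorem, lie in a vertical strip. Outside the strip $u$ decays exponentially. This is locally uniform in complex $c_j\neq0$. Therefore $U_L$ is meromorphic in $x$ and $c$, and **every principal part of $U_L$ is $-2\mu(x-p)^{-2}$ with $\mu$ a positive integer**.

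For positive $c_j$ we can choose the origin so that the two tails have the same coefficient $b>0$. With $K=\sum\kappa_j$,

$$\frac{\tau'}{\tau}\simeq2\kappa b\,e^{2\kappa x}\quad(\mathrm{Re}\,x\to-\infty),\qquad \frac{\tau'}{\tau}-2K\simeq-2\kappa b\,e^{-2\kappa x}\quad(\mathrm{Re}\,x\to+\infty). \tag{6}$$

Here $\simeq$ means equality up to a factor $1+O(e^{-\eta|\mathrm{Re}\,x|})$, and $\eta$ denotes various positive constants. These formulas can be differentiated. We use this origin in Sections 2.2, 2.5 and 2.6.

**Lemma 1.** *If $\sinh2\kappa p=0$ for every zero $p$ of $\tau$, then $u$ has the form (3).*

*Proof.* The function

$$\varphi=(\tau'/\tau-K)\sinh2\kappa x-K\cosh2\kappa x$$

is entire. It has finite order, being a quotient of entire functions of finite order. By (6), $\varphi\to-\kappa b$ uniformly as $\mathrm{Re}\,x\to\pm\infty$. The Phragmén–Lindelöf theorem in a vertical strip shows that $\varphi$ is bounded, so it is constant.

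Since $\tau(0)>0$, the constant is $\varphi(0)=-K$. Thus $\tau'/\tau=K(1+\tanh\kappa x)$ and $u=2K\kappa\,\mathrm{sech}^2\kappa x$. By (B), $2K/\kappa=s(s+1)$. This potential has $s$ bound states, so $s=N$. ∎

### 2.2 Lattices with a long period

*Proof of Theorem 1(a).* This is the usual Kronig–Penney argument. The transmission coefficient $T$ of $u$ satisfies $|T|\le1-\delta$ on some compact interval $I\subset(0,\infty)$, with $\delta>0$. We have

$$\|U_L-u\|_{L^1(-L/2,L/2)}\le\int_{|x|>L/2}|u|\,dx\to0 .$$

By Gronwall's inequality, the trace of the monodromy matrix is therefore $2\,\mathrm{Re}\,(e^{-ikL}/T(k))+o(1)$, uniformly on $I$.

The phase $kL+\arg T$ passes through at least $L|I|/\pi-O(1)$ consecutive multiples of $\pi$. At these points the trace is alternately greater than $2$ and less than $-2$, so they lie in different gaps. ∎

*Proof of Theorem 1(b).* By Lemma 1, $\tau$ has a zero $p$ with $\sinh2\kappa p\ne0$. Consider

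$$F(L)=\sum_{n\ne0}u'(p+nL),$$

which is meromorphic for $\mathrm{Re}\,L>0$. By (6), as real $L\to\infty$,

$$e^{2\kappa L}F(L)\to32\kappa^3b\sinh2\kappa p\ne0.$$

So the positive zeros of $F$ form a bounded set that can accumulate only at $0$. The same holds for the set of $L$ such that $p+nL$ is a zero of $\tau$ for some $n\ne0$, because $\tau$ has finitely many zeros on a horizontal line.

Take $L$ outside both sets. The coefficient $a_1$ of $u$ at $p$ is zero by (A) and (B). Hence the coefficient $a_1$ of $U_L$ at $p$ equals $F(L)\neq0$, and $U_L$ is not finite-gap. ∎

### 2.3 Moving lattices

Fix $L$. Let $\nu_1>\dots>\nu_r$, $r\ge2$, be the distinct values of the velocities in (5).

**Lemma 2.** *There are lattices $U_1,\dots,U_r$ of soliton potentials and times $t_n\to\infty$ such that*

$$U(x,t+t_n)\to Z(x,t)=\sum_{l=1}^rU_l(x-\nu_lt).$$

*The convergence is uniform, with all $x$-derivatives, for real $x$ and bounded real $t$.*

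*Proof.* We use the standard splitting of a multi-soliton into groups. For $t>0$, cut the real axis at the points $(\nu_l+\nu_{l+1})t/2$. On the piece containing $\nu_lt$ we have $|x-v_jt|\ge\eta t$ whenever $v_j\ne\nu_l$. There the factor $c_je^{2\kappa_j(x-v_jt)}$ is large if $v_j<\nu_l$ and small if $v_j>\nu_l$.

Taking the large factors out of (4) gives

$$\tau=e^{\text{linear in }x}\,\tau_l(x-\nu_lt)\,(1+\rho),\qquad\rho\ge0.$$

Here $\tau_l$ is the function (4) of the group $v_j=\nu_l$, with each $c_j$ multiplied by $\prod_{i:\,v_i<\nu_l}A_{ij}$.

Each monomial of $\tau_l$ is positive and at most $\tau_l$. Hence $\rho$ and each of its derivatives are bounded on this piece by

$$\mathrm{const}\sum_{j:\,v_j\ne\nu_l}e^{-2\kappa_j|x-v_jt|}.$$

The same bound holds there for the potentials $2(\ln\tau_{l'})''(x-\nu_{l'}t)$ with $l'\ne l$.

Summing over translates by $L$ gives $U-Z=O(e^{-\eta t})$ with all $x$-derivatives. By Dirichlet's approximation theorem we can choose $t_n\to\infty$ with $\nu_lt_n\to0 \pmod L$ for all $l$. ∎

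**Lemma 3.** *The function $Z(\cdot,t)$ is algebro-geometric for at most countably many real $t$. For no constant $u_*$ does $Z+u_*$ solve (1).*

*Proof.* Let $p$ be a pole of $U_1$, the fastest component. For real $t$ outside a countable set, the other components are regular at $p+\nu_1t$. With $\xi=x-p-\nu_1t$,

$$Z=-2\mu\xi^{-2}+a_0(t)+a_1(t)\xi+\cdots,$$

where

$$a_j(t)=\mathrm{const}+\sum_{l\ge2}U_l^{(j)}\big(p+(\nu_1-\nu_l)t\big),\qquad j=0,1.$$

Both coefficients are meromorphic functions of $t\in\mathbb C$. The principal parts of their terms are, respectively,

$$-\frac{2\mu'}{(\nu_1-\nu_l)^2(t-t_0)^2}\qquad\text{and}\qquad\frac{4\mu'}{(\nu_1-\nu_l)^3(t-t_0)^3},\qquad\mu'>0.$$

Since all $\nu_1-\nu_l$ are positive, these poles cannot cancel. So neither $a_0$ nor $a_1$ is constant.

In particular $a_1$ has at most countably many zeros, and (B) gives the first claim. If $Z+u_*$ solved (1) for real $x$, it would do so for complex $x$. The coefficient of $\xi^{-3}$ in (1) is $4\mu(6a_0+6u_*-\nu_1)$, so $a_0$ would be constant. ∎

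*Proof of Theorem 2.* The function $U$ is real-analytic in $(x,t)$. If $U+u_*$ solves (1) on a time interval, it does so for all $t$. Integrating (1) in time and applying Lemma 2, we find that $Z+u_*$ is a solution. This contradicts Lemma 3.

In the same way, for every $M$,

$$W_M[U(\cdot,t)](x)\not\equiv0\quad\text{on }\mathbb R^2, \tag{7}$$

since otherwise $W_M[Z(\cdot,t)]\equiv0$ for all $t$. By analyticity, $W_M[U(\cdot,t)]$ vanishes identically in $x$ only for a discrete set of $t$. Now apply (A) and take the union over $M$. ∎

### 2.4 Incommensurate wave numbers

*Proof of Theorem 1(c), first case.* The idea is that imaginary translations of a single lattice already approximate a whole family (5).

Suppose that $U_L$ is finite-gap, so that $W_M[U_L]\equiv0$ on $\mathbb C$ for some $M$. The translation $x\to x+iy$ multiplies $c_j$ by $e^{2i\kappa_jy}$ and preserves this identity.

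Let $\Lambda\subset\mathbb R^N$ be the subspace of vectors that satisfy all the integer linear relations among $\kappa_1,\dots,\kappa_N$. By Kronecker's theorem, the closure of $\{(e^{2i\kappa_jy})_j:y\in\mathbb R\}$ is the torus $\{(e^{i\phi_j})_j:\phi\in\Lambda\}$.

Some ratio is irrational, so $\dim\Lambda\ge2$. Hence $\Lambda$ contains a vector $(\kappa_jv_j)_j$ with the $v_j$ not all equal. Use these $v_j$ in (5). For imaginary $t$, the vector $c(t)$ is then a limit of vectors $(c_je^{2i\kappa_jy})_j$.

Fix a real $x$. The value of $W_M$ at $x$ is a holomorphic function of the parameters near the positive vector $c$. Therefore $W_M[U(\cdot,t)](x)=0$ for small imaginary $t$. It follows that this function vanishes for all small complex $t$, and then for all real $t$ by real-analyticity. This contradicts (7). ∎

### 2.5 Two solitons with wave numbers in the ratio 2:1

*Proof of Theorem 1(c), second case.* These are the potentials isospectral to the example in [2]. We compare the three-pole locus of [8] with its hyperbolic limit.

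**The poles of $u$.** Scale $\kappa$ to $1$ and put $z=e^{2x}$. Then

$$\tau=1+3z+\lambda(3z^2+z^3),\qquad\lambda>0,$$

and $\lambda=1$ is the excluded potential (3). Real roots lie in $(-3,-1/3)$. On this interval the function $\lambda(z)=-(1+3z)/(z^3+3z^2)$ has derivative $6z(z+1)^2/(z^3+3z^2)^2\le0$. So for $\lambda\ne1$ there is exactly one real root, and it is simple.

Modulo $i\pi$, the zeros of $\tau$ are therefore $p_0$ and $p_0+\alpha\pm i\beta$, with $\alpha$ real and $0<\beta<\pi/2$. The roots satisfy $\big(\sum z_j\big)\big(\sum z_j^{-1}\big)=9$, that is,

$$\cosh2\alpha=\frac2{\cos2\beta}-\cos2\beta .$$

Hence $\beta<\pi/4$. Differentiating this relation, we obtain

$$|\alpha|=\int_0^\beta\frac{3\,d\beta'}{\sqrt{3-r_0(\beta')^{-2}}},\qquad r_0(\beta)=\frac{\sqrt3}2\Big(\frac1{\sin^22\beta}-\frac13\Big). \tag{8}$$

**The poles of a finite-gap lattice.** Up to a constant, $U_L$ is the sum of $-2\wp(x-p)$ over these three zeros, where $\wp$ has periods $L$ and $i\pi$. If $U_L$ is finite-gap, (B) gives

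$$\wp'(\alpha+i\beta)+\wp'(2i\beta)=0. \tag{9}$$

Put $Q=-\wp(2i\beta)$ and $r(\beta)=Q/\sqrt{g_2}$. On $(0,\pi/4]$ the function $r$ decreases from $\infty$ to $|e_3|/\sqrt{g_2}<1/\sqrt3$. Define $\beta_*$ by $r(\beta_*)=1/\sqrt3$.

Let $P=\wp(\alpha+i\beta)$. We have $P\ne-Q$, since $0<\beta<\pi/4$. Squaring (9) therefore gives

$$P^2-QP+Q^2=g_2/4,\qquad P=\tfrac12\Big(Q\pm i\sqrt{3Q^2-g_2}\Big). \tag{10}$$

Suppose that $\beta>\beta_*$. Then $P$ is real, so $2\alpha\in L\mathbb Z$. The three zeros of $\wp'+\wp'(2i\beta)$ sum to a period, so they are $-2i\beta$ and $\pm\alpha+i\beta$. The last two coincide, whence $\wp''(\alpha+i\beta)=0$, that is, $12P^2=g_2$. Now (10) gives $Q=2P$ and $3Q^2=g_2$, a contradiction. Thus $\beta\le\beta_*$.

The function $\wp$ maps the rectangle $(0,L/2)\times(0,\pi/2)$ conformally onto the lower half-plane. For $0<\beta<\beta_*$, let $w(\beta)$ be the preimage of the root of (10) in that half-plane. Extend $w$ continuously to $\beta_*$, and note that $w(0+)=0$.

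Differentiate the identity $\wp'(w)=\pm\wp'(2i\beta)$, using $\wp''=6\wp^2-g_2/2$ and (10). This gives

$$w'=\pm2i\,\frac{12Q^2-g_2}{12\wp(w)^2-g_2}=\pm\Big(\frac{3Q}{\sqrt{3Q^2-g_2}}+i\Big).$$

The last sign is plus, because $w$ stays in the rectangle. By (10), $\alpha+i\beta$ is congruent to $\pm w$ or $\pm\bar w$. Hence

$$\alpha\equiv\pm\alpha_1\pmod L,\qquad\alpha_1=\int_0^\beta\frac{3\,d\beta'}{\sqrt{3-r(\beta')^{-2}}}\le\frac L2. \tag{11}$$

**Comparison.** The differential equation of $\wp$ gives

$$2\beta=g_2^{-1/4}\int_{r(\beta)}^\infty\frac{d\rho}{\sqrt{4\rho^3-\rho+g_3g_2^{-3/2}}}.$$

The function $r_0$ satisfies the same formula with $g_2=4/3$ and $g_3g_2^{-3/2}=-1/\sqrt{27}$. For finite $L$,

$$g_2=\frac43\Big(1+240\sum_{n\ge1}\frac{n^3}{e^{2nL}-1}\Big)>\frac43,\qquad g_3g_2^{-3/2}>-\frac1{\sqrt{27}},$$

the second inequality because the discriminant is positive. Both inequalities decrease the right side of the formula. So $r<r_0$ on $(0,\beta_*]$.

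Comparing (8) and (11), we get $0<|\alpha|<\alpha_1\le L/2$. This is incompatible with $\alpha\equiv\pm\alpha_1\pmod L$. ∎

### 2.6 Widths of the gaps

We now prove Theorem 3. For $k>0$, the Jost solution of $f''+(u+k^2)f=0$ is [15]

$$f=e^{ikx}m(x),\qquad m=\frac{\tau(x;\tilde c)}{\tau(x;c)},\qquad\tilde c_j=c_j\frac{k+i\kappa_j}{k-i\kappa_j}.$$

Here $m(-\infty)=1$ and $m(+\infty)=T$. For real $x$ we have $m\ne0$, since $f$ and $\bar f$ are independent. The function $\ell=m'/m$ satisfies $\ell'+2ik\ell+\ell^2+u=0$, and

$$\ell\simeq\ell_\pm e^{\mp2\kappa x}\quad(x\to\pm\infty),\qquad\ell_\pm=\frac{4i\kappa^2b}{k\pm i\kappa}.$$

Put

$$G=e^{2ikx}(\ell_+e^{-2\kappa x}+\ell_-e^{2\kappa x}),\qquad h=(m^2)'\,G.$$

Up to exponentially small terms, $h$ equals $2\ell_+\ell_-e^{2ikx}$ at $-\infty$ and $2\ell_+\ell_-T^2e^{2ikx}$ at $+\infty$. We define

$$C(k)=\lim_{X\to\infty}\Big[\int_{-X}^Xh\,dx-\frac{\ell_+\ell_-}{ik}\big(T^2e^{2ikX}-e^{-2ikX}\big)\Big]. \tag{12}$$

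The convergence is exponential and locally uniform for complex $k$ near the positive axis. So $C$ is analytic there.

**An approximate Bloch function.** Let $k$ lie in a compact subset of $(0,\infty)$. Put $\varepsilon=e^{-2\kappa L}$, $\phi=kL+\arg T$ and

$$\Psi=e^{ikx}\prod_{n\le0}m(x+nL)\prod_{n\ge1}\frac{m(x+nL)}{T}.$$

Then $\Psi(x+L)=e^{i\phi}\Psi(x)$. The equation for $\ell$ gives

$$\Psi''+(U_L+k^2)\Psi=V\Psi,\qquad V=\sum_{n\ne n'}\ell(x+nL)\,\ell(x+n'L).$$

On the cell $|x|\le L/2$ we have

$$V=2\ell(x)[\ell(x+L)+\ell(x-L)]+O(\varepsilon^2).$$

There also $\Psi=f+O(e^{-\kappa L})$, and likewise for the derivative. Consequently,

$$V=O(\varepsilon),\qquad V\Psi^2=\varepsilon\big(h+O(e^{-\eta L})\big),\qquad D:=\Psi\bar\Psi'-\Psi'\bar\Psi=-2ik+O(e^{-\kappa L}). \tag{13}$$

**The monodromy matrix.** Write a solution of $\psi''+(U_L+k^2)\psi=0$ as $\psi=A\Psi+B\bar\Psi$, with $\psi'=A\Psi'+B\bar\Psi'$. Then

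$$\begin{pmatrix}A\\B\end{pmatrix}'=\frac1D\begin{pmatrix}V|\Psi|^2&\bar V\bar\Psi^2\\-V\Psi^2&-\bar V|\Psi|^2\end{pmatrix}\begin{pmatrix}A\\B\end{pmatrix}.$$

The propagator $\Pi$ of this system across the cell equals the identity, plus the integral of the coefficient matrix, plus $O(L^2\varepsilon^2)$. Thus $\Pi-I=O(L\varepsilon)$. Differentiation in $k$ costs at most a factor $L$, so $\partial_k\Pi=O(L^2\varepsilon)$.

The monodromy matrix is conjugate to $\mathcal M=\mathrm{diag}(e^{i\phi},e^{-i\phi})\,\Pi$. It has determinant one, with $\mathcal M_{22}=\bar{\mathcal M}_{11}$ and $\mathcal M_{12}=\bar{\mathcal M}_{21}$. The gap condition $|\mathrm{tr}\,\mathcal M|>2$ therefore reads

$$|\mathrm{Im}\,\mathcal M_{11}|<|\mathcal M_{21}|.$$

Here $|\mathcal M_{11}|=1+O(L\varepsilon)$ and $\arg\mathcal M_{11}=\phi+O(L\varepsilon)$, while $\partial_k\arg\mathcal M_{11}=L+O(1)$. So the $n$-th gap lies within $O(\varepsilon)$ of $k_n$. Its length in $k$ is

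$$\frac2L\,|\mathcal M_{21}(k_n)|\,\big(1+O(L^{-1})\big)+O(L\varepsilon^2).$$

At $k=k_n$ and $X=L/2$ the subtracted term in (12) vanishes. Hence (13) gives $|\mathcal M_{21}(k_n)|=\varepsilon\,(|C(k_n)|+o(1))/(2k_n)$. Multiplying the length by $dE/dk=2k_n$ proves the formula for $\gamma_n$.

**When $C$ vanishes.** For the potential (3) these gaps are closed for all large $L$, so $C\equiv0$.

For any other $u$ we use residues. Since $G'=-16\kappa^2b\,e^{2ikx}\cosh2\kappa x$, at a zero $p$ of $\tau$ we have

$$\mathrm{Res}_p\,h=16\kappa^2b\;\mathrm{Res}_p\big(f^2\cosh2\kappa x\big).$$

In the notation of (B), write $f=\xi^{-s}\sum_{j\ge0}f_j\xi^j$. The coefficients satisfy

$$j(2s+1-j)f_j=k^2f_{j-2}+\sum_{i\ge0}a_if_{j-2-i}.$$

By (B), $f_j=0$ for odd $j<2s$. For $j\le s$, the coefficient $f_{2j}$ is $f_0$ times a polynomial in $k^2$ of degree $j$ with positive leading coefficient. The principal part of $f^2$ is thus even in $\xi$, and

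$$\mathrm{Res}_p\,h=f_0^2\,R_p(k^2)\sinh2\kappa p,$$

where $R_p$ is a nonzero polynomial of degree $s-1$.

The coefficient $f_0$ is $e^{ikp}$ times a rational function of $k$. It is not identically zero, since otherwise $f(x,k)$ and $f(x,-k)$ would both be multiples of the solution regular at $p$.

By Lemma 1 and the reality of $\tau$, there are zeros in the upper half-plane with $\sinh2\kappa p\neq0$. Let $y$ be their least height. Choose $Y>y$ so that $\tau$ has no zeros with $y<\mathrm{Im}\,x\le Y$.

Move the contour in (12) to $\mathrm{Im}\,x=Y$. In the limit $X\to\infty$, the vertical sides simply replace $\pm X$ by $\pm X+iY$ in the subtracted term. The resulting expression on the new line is $O(e^{-2kY})$ for $k\ge1$. Hence

$$C(k)=e^{-2ky}\sum_p\rho_p(k)\,e^{2ik\,\mathrm{Re}\,p}+O(e^{-2kY}).$$

The sum is finite and nonempty, the $\rho_p$ are nonzero rational functions, and the numbers $\mathrm{Re}\,p$ are distinct. Divided by a suitable power of $k$, the sum is a nonzero trigonometric sum plus $o(1)$. It therefore does not decay exponentially, and $C\not\equiv0$. ∎

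## 3. Concluding Remarks

The absence of reflection does not by itself make a lattice finite-gap. It removes the gaps of width of order $1/L$ that a reflecting potential produces. The overlapping tails of neighbouring cells then open gaps of width of order $e^{-2\kappa L}/L$. These cancel identically only for the Pöschl–Teller potentials, whose poles sit where the force $\sinh2\kappa x$ exerted by the neighbours vanishes.

The answer to the question in [2] is thus negative: the Lamé example given there is the only two-soliton potential whose lattice is finite-gap for arbitrarily large periods. By Theorem 2, the exact superposition behind the dislocation picture of [1] also does not extend to multi-solitons whose components move at different speeds.

One case remains open. For commensurate wave numbers, apart from two solitons in the ratio $2:1$, we have not excluded isolated exceptional periods in the set $\mathcal E$ of Theorem 1(b). We know of no example and expect that there is none.

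## References

1. E. A. Kuznetsov, A. V. Mikhailov, Sov. Phys. JETP **40**, 855 (1975).
2. E. A. Kuznetsov, *Dislocations of soliton lattices: experiment and theory*, arXiv:2603.29758 (2026).
3. Y. Mao, S. Chandramouli, W. Xu, M. A. Hoefer, Phys. Rev. Lett. **131**, 147201 (2023).
4. M. Toda, Prog. Theor. Phys. Suppl. **45**, 174 (1970).
5. G. B. Whitham, IMA J. Appl. Math. **32**, 353 (1984).
6. J. P. Boyd, SIAM J. Appl. Math. **44**, 952 (1984).
7. E. L. Ince, Proc. Roy. Soc. Edinburgh **60**, 83 (1940).
8. H. Airault, H. P. McKean, J. Moser, Comm. Pure Appl. Math. **30**, 95 (1977).
9. J. J. Duistermaat, F. A. Grünbaum, Comm. Math. Phys. **103**, 177 (1986).
10. F. Gesztesy, K. Unterkofler, R. Weikard, *An explicit characterization of Calogero–Moser systems*, Trans. Amer. Math. Soc. **358**, 603 (2006); arXiv:nlin/0305057.
11. B. Deconinck, H. Segur, *Pole dynamics for elliptic solutions of the Korteweg–de Vries equation*, Math. Phys. Anal. Geom. **3**, 49 (2000).
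12. A. P. Veselov, *On Darboux–Treibich–Verdier potentials*, Lett. Math. Phys. **96**, 209 (2011).
13. M. A. Hoefer, A. Mucalica, D. E. Pelinovsky, J. Phys. A **56**, 185701 (2023).
14. E. Bukieda, B. de Rijk, *Nonlinear stability of periodic waves in the Korteweg–de Vries equation under localized perturbations*, arXiv:2607.08401 (2026).
15. S. P. Novikov, S. V. Manakov, L. P. Pitaevskii, V. E. Zakharov, *Theory of Solitons*, Consultants Bureau, New York (1984).
16. V. A. Marchenko, *Sturm–Liouville Operators and Applications*, Birkhäuser, Basel (1986).
17. H. Flaschka, Arch. Rational Mech. Anal. **59**, 293 (1975).
18. R. Weikard, *On rational and periodic solutions of stationary KdV equations*, Doc. Math. **4**, 109 (1999).
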